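# A travelling-bump proof of the Kong–Shen theorem on KPP spreading in locally inhomogeneous media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kong and Shen proved that a KPP equation with random, nonlocal or lattice dispersal, in a medium that is homogeneous outside a bounded set, has a unique stable positive steady state and spreads at the speeds of the homogeneous medium. We give a short, self-contained proof for the three dispersal operators at once. The function $e^{-p\cdot x}(R^2-|x|^2)_+^2$ gives a travelling subsolution. It meets the inhomogeneity only for a bounded time, so it loses only a bounded factor. The proof uses no periodic media, no spectral theory and no earlier spreading theorem. It also gives exponential rates of convergence.

## 1. Introduction

### The theorem

Consider
$$u_t=Du+uf(x,u),\qquad t>0,\quad x\in\mathcal H. \tag{1}$$
Either $\mathcal H=\mathbb R^N$ and $D=\Delta$, or $D$ is a *jump operator*
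$$Du(x)=\int\big(u(x+z)-u(x)\big)\,\nu(dz)$$
of one of two kinds:

- $\mathcal H=\mathbb R^N$ and $\nu=\kappa(z)\,dz$, where $\kappa$ is a smooth probability density, positive in an open ball centred at $0$ and zero outside it;
- $\mathcal H=\mathbb Z^N$ and $\nu=\sum_{k\in\mathbb Z^N,\,|k|=1}a_k\delta_k$, with all $a_k>0$.

No symmetry of $\nu$ is assumed. The hypotheses on $f$ are those of [8].

**(H1)** $f$ is $C^2$, $\partial_sf(x,s)<0$ for $s\ge0$, and $f(x,s)<0$ for $s\ge\beta_0$, where $\beta_0>0$.

**(H2)** $f(x,s)=f^0(s)$ for $|x|\ge L_0$, and $r:=f^0(0)>0$.

Let $u^\infty$ be the positive zero of $f^0$. Let $X$ be the space of bounded uniformly continuous functions on $\mathcal H$, with the supremum norm. Throughout, $u$ is the solution with initial value $u_0\in X$, $u_0\ge0$.

Define $\lambda(p)$ by $(D+r)e^{-p\cdot x}=\lambda(p)e^{-p\cdot x}$, that is,
$$\lambda(p)=r+|p|^2\qquad\text{or}\qquad\lambda(p)=r+\int(e^{-p\cdot z}-1)\,\nu(dz).$$
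For a unit vector $\xi$, put
$$c^*(\xi)=\inf_{\mu>0}\frac{\lambda(\mu\xi)}{\mu}.$$
This is the speed of the homogeneous medium. For $D=\Delta$ it equals $2\sqrt r$. We write "$u\to w$ on $S_t$" if $\sup_{x\in S_t\cap\mathcal H}|u(t,x)-w(x)|\to0$ as $t\to\infty$.

**Theorem** (Kong–Shen [8, Theorems 2.1–2.3]). *Assume (H1) and (H2), and let $\xi$ be a unit vector.*

**(A)** *Equation (1) has exactly one stationary solution $u^*\in X$ with $\inf u^*>0$. It satisfies $u^*(x)\to u^\infty$ as $|x|\to\infty$. If $\inf u_0>0$, then $\|u(t,\cdot)-u^*\|\to0$.*

**(B)** *Suppose $c^*$ is positive in every direction. If $u_0\not\equiv0$, then $u(t,\cdot)\to u^*$ uniformly on bounded sets.*

**(C)** *If $\liminf_{x\cdot\xi\to-\infty}u_0(x)>0$, then $u\to u^*$ on $\{x\cdot\xi\le ct\}$ for every $c<c^*(\xi)$. If $u_0=0$ for large $x\cdot\xi$, then $u\to0$ on $\{x\cdot\xi\ge ct\}$ for every positive $c>c^*(\xi)$.*

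**(D)** *If $u_0$ has a positive lower bound on a slab $\{|x\cdot\xi|\le\rho\}$ with $\rho>0$, then $u\to u^*$ on $\{|x\cdot\xi|\le ct\}$ for $0<c<\min\{c^*(\xi),c^*(-\xi)\}$. If $u_0=0$ for large $|x\cdot\xi|$, then $u\to0$ on $\{|x\cdot\xi|\ge ct\}$ for $c>\max\{c^*(\xi),c^*(-\xi)\}$.*

**(E)** *If $u_0\not\equiv0$, then $u\to u^*$ on $\{|x|\le ct\}$ for $0<c<\inf c^*$. If $u_0$ has bounded support, then $u\to0$ on $\{|x|\ge ct\}$ for $c>\sup c^*$.*

Two sign conditions that are implicit in [8] are written out here.

- Part (B) is printed in [8] without the hypothesis on $c^*$. It is deduced there from the first half of (E), which is vacuous without that hypothesis.
- In the second half of (C) we require $c>0$. This is the range for which [8] introduces its limit notation.

Both conditions are automatic for $\Delta$ and for every $\nu$ of mean zero. Section 6 shows that both statements are false without them.

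### Previous proofs

I know of two proofs that cover all three operators in every dimension.

The original proof [8] bounds $f$ below by a periodic nonlinearity of large period. It then imports the spreading theory of periodic media [11, 14, 16], the existence of principal eigenfunctions for periodic nonlocal operators [14], and an eigenvalue comparison with the averaged medium [7]. The steady state and the convergence to it require monotone limits, a regularity lemma and several arguments with sequences of translates.

The sequel [9] extends the theorem to asymptotically periodic media and proves a uniform decrease of the part metric. It also rests on the periodic theory.

For $D=\Delta$, much more general media are treated by Berestycki, Hamel and Rossi [4] (steady states), and by Berestycki, Hamel and Nadin [3] and Berestycki and Nadin [5] (spreading). Liang and Zhou [12] treat one-dimensional nonlocal and lattice equations by generalized principal eigenvalues and homogenization. For homogeneous media, see Aronson and Weinberger [2] and Weinberger [15]. Asymmetric kernels in homogeneous media are studied by Xu, Li and Ruan [17], Guo, Li and Liu [6], and Alfaro, Du and Rossi [1].

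### What is new

The contribution is the proof, which has three steps.

1. One explicit compactly supported subsolution serves for all three operators and all admissible velocities. Checking it reduces to a quadratic inequality (Lemma 3).
2. This subsolution crosses the inhomogeneity in bounded time (Lemma 4). Steps 1 and 2 replace all the periodic and spectral theory. Even the homogeneous spreading theorem is not assumed.
3. One local estimate (Lemma 5) gives existence, uniqueness, stability, the limit at infinity and convergence behind the front. It replaces the regularity lemma and all limits of translates.

As a by-product, every limit in the theorem is attained at an exponential rate.

Several ingredients have precedents. Moving compactly supported subsolutions go back to [2, 15], and the choice of the exponent $p$ is Cramér's tilt from large deviations. The squared paraboloid is a classical barrier in Krylov–Safonov theory [10]. The use of two successive velocities is the "forward-backward spreading" of [17]. Lemma 5 is a local, quantitative form of the part-metric argument of [8, 9]. The supersolution in Lemma 7 is that of [8].

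The only result we import is local well-posedness. For $u_0\in X$, equation (1) has a unique maximal solution, continuous in time with values in $X$ and classical for $t>0$. It depends continuously on $u_0$, and it is global if it stays bounded. For jump operators this is the Picard theorem in $X$. For $\Delta$, see [13].

## 2. Preliminaries

We write $s_\pm=\max(\pm s,0)$, and $B(x,R)$ for the open ball in $\mathbb R^N$. A statement about a function on $\mathcal H$ "on a set $S$" refers to $S\cap\mathcal H$.

By (H1) and (H2), $sf(x,s)$ is Lipschitz in $s$ on bounded intervals, uniformly in $x$. Also, $\partial_sf$ has a negative upper bound on each set $\mathcal H\times[0,M]$.

**Lemma 1 (maximum principle).** *There is $C_0\ge1$, depending only on $D$, with the following property. Let $M>0$, $L\ge0$, $x_0\in\mathcal H$ and $B=B(x_0,\ell)$. Let $w\le M$ be continuous on $[0,T]\times\mathcal H$. Suppose that $w(0,\cdot)\le0$ on $B$, and that $w_t\le Dw+Lw$ at the points of $(0,T]\times B$ where $w>0$. Then*
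$$w(T,x_0)\le 2Me^{(L+C_0)T-\ell}.$$

*Proof.* The smooth function
$$\Gamma(t,x)=2Me^{(L+C_0)t-\ell}\cosh|x-x_0|$$
satisfies $\Delta\Gamma\le N\Gamma$ and $\Gamma(t,x+z)\le e^{|z|}\Gamma(t,x)$. So we can fix $C_0$ such that $D\Gamma<C_0\Gamma$.

We have $w<\Gamma$ at $t=0$, and outside $B$ at all times. At a first point of contact we would have $w=\Gamma>0$, $w_t\ge\Gamma_t$ and $Dw\le D\Gamma$. Then $w_t\ge(L+C_0)\Gamma>Lw+Dw$, a contradiction. ∎

Letting $\ell\to\infty$ gives the **comparison principle**: a continuous subsolution $\underline u$ bounded above and a continuous supersolution $\bar u$ bounded below satisfy $\underline u\le\bar u$ if they do so initially. The differential inequalities are needed only where $\underline u>\bar u$. In particular, $u$ is global and $0\le u\le M:=\max(\|u_0\|,\beta_0)$.

We also need the usual positivity property. Given $u$ and $\sigma,\rho,R>0$, there is $\sigma'>0$ such that, for all $y\in\mathcal H$,
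$$u_0\ge\sigma\text{ on }B(y,\rho)\quad\Longrightarrow\quad u(1,\cdot)\ge\sigma'\text{ on }B(y,R). \tag{2}$$
To see this, fix a continuous $\chi$ supported in $B(0,\rho)$, with $0\le\chi\le\sigma$ and $\chi(0)>0$. Since $u_t\ge Du-Lu$ for some $L\ge 0$, Lemma 1 gives $u(1,x)\ge e^{-L}(e^D\chi)(x-y)$. The function $e^D\chi$ is continuous and everywhere positive. For $\Delta$ it is a Gaussian convolution. For a jump operator it is
$$e^{-\nu(\mathbb R^N)}\sum_{n\ge0}\frac1{n!}\int\chi(\cdot+z)\,\nu^{*n}(dz),$$
and the supports of the convolution powers $\nu^{*n}$ cover $\mathcal H$. This proves (2).

The admissible velocities form the Wulff set
$$W=\{v\in\mathbb R^N:\ p\cdot v<\lambda(p)\text{ for all }p\in\mathbb R^N\}.$$
The function $\lambda$ is smooth and convex, and $\lambda(0)=r>0$. In the jump case, $\nu$ gives positive mass to every half-space $\{z\cdot\xi<0\}$. Hence, for some $a_0>0$,
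$$\int(x\cdot z)_-^2\,\nu(dz)\ge a_0|x|^2\qquad(x\in\mathbb R^N). \tag{3}$$
Since $e^{-s}\ge s_-^2/2$, in all three cases $\lambda(p)/|p|\to\infty$ as $|p|\to\infty$. In particular, the infimum defining $c^*(\xi)$ is attained.

**Lemma 2.** *The set $W$ is open and convex, it contains $m:=\nabla\lambda(0)$, and $\sup_{v\in W}v\cdot\xi=c^*(\xi)$.*

*Proof.* Convexity and the inequality "$\le$" are immediate. For $v\in W$, the quotient $(\lambda(p)-p\cdot v)/(1+|p|)$ has a positive infimum, so $W$ is open. Since $\lambda(p)\ge r+p\cdot m$, we have $m\in W$.

Let $\mu$ attain $c^*(\xi)$ and put $v^*=\nabla\lambda(\mu\xi)$. Differentiating $\lambda(\mu\xi)/\mu$ gives $v^*\cdot\xi=\lambda(\mu\xi)/\mu=c^*(\xi)$. By convexity,
$$\lambda(p)\ge\lambda(\mu\xi)+(p-\mu\xi)\cdot v^*=p\cdot v^*.$$
Thus $(1-\theta)v^*+\theta m\in W$ for $0<\theta\le1$. Let $\theta\to0$. ∎

If $D=\Delta$ or $\int z\,\nu(dz)=0$, then $m=0$, and so $c^*$ is positive in every direction.

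## 3. The travelling bump

In the next lemma, $D$ acts on functions on $\mathbb R^N$ by its defining formula, also in the lattice case.

**Lemma 3.** *Let $V\subset W$ be compact. There are $g,P,R_0>0$ such that each $v\in V$ admits a vector $p$, with $|p|\le P$, for which*
$$\phi(x)=e^{-p\cdot x}\,(R^2-|x|^2)_+^2$$
*satisfies, for every $R\ge R_0$,*
$$D\phi+v\cdot\nabla\phi+(r-g)\phi\ge0\quad\text{in }B(0,R).$$

*Proof.* Since $\lambda$ is superlinear, $\lambda(p)-p\cdot v$ has a positive minimum $2g$ on $\mathbb R^N\times V$. Given $v$, choose $p$ to minimize $\lambda(p)-p\cdot v$. This minimum is at most $\lambda(0)=r$, which gives a uniform bound $|p|\le P$. Moreover $v=\nabla\lambda(p)$, that is,
$$v=2p\qquad\text{or}\qquad v=-\int ze^{-p\cdot z}\,\nu(dz).$$

Put $\psi(x)=(R^2-|x|^2)_+^2$. Fix $x\in B(0,R)$ and let $q=R^2-|x|^2>0$. Substituting the formula for $v$, we obtain
$$e^{p\cdot x}\big(D\phi+v\cdot\nabla\phi+r\phi\big)=\big(\lambda(p)-p\cdot v\big)q^2+E, \tag{4}$$
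where
$$E=\Delta\psi(x)\qquad\text{or}\qquad E=\int\big[\psi(x+z)-\psi(x)-z\cdot\nabla\psi(x)\big]e^{-p\cdot z}\,\nu(dz).$$
We claim that
$$E\ge a|x|^2-b(1+q), \tag{5}$$
with $a,b>0$ independent of $x$, $v$ and $R$.

For the Laplacian, $E=8|x|^2-4Nq$. For a jump operator, put $h=-2x\cdot z-|z|^2$. The bracket in $E$ equals
$$(q+h)_+^2-q^2-2qh-2q|z|^2.$$
Now $(q+h)_+^2-q^2-2qh\ge h_+^2$. This is an equality for $h\ge0$, and it follows from the convexity of $s_+^2$ for $h<0$. Squaring $2(x\cdot z)_-\le h_++|z|^2$ gives $h_+^2\ge2(x\cdot z)_-^2-|z|^4$. So the bracket is at least
$$2(x\cdot z)_-^2-|z|^4-2q|z|^2.$$
On the support of $\nu$, the weight $e^{-p\cdot z}$ lies between two positive constants depending only on $P$ and $\nu$. Thus (3) gives (5).

Finally, by (4), (5) and $|x|^2=R^2-q$,
$$e^{p\cdot x}\big(D\phi+v\cdot\nabla\phi+(r-g)\phi\big)\ge gq^2-(a+b)q+aR^2-b\ge aR^2-b-\frac{(a+b)^2}{4g}.$$
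This is nonnegative for large $R$. ∎

**Lemma 4 (crossing the inhomogeneity).** *Let $V\subset W$ be compact. There is $R>0$ such that for every $\sigma>0$ there is $\delta>0$ with the following property. For every solution $u$ and every $y\in\mathbb R^N$,*
$$u_0\ge\sigma\text{ on }B(y,R)\quad\Longrightarrow\quad u(t,\cdot)\ge\delta\text{ on }y+tV\text{ for all }t\ge0.$$

*Proof.* **Step 1: suppose $|v|\ge\eta>0$ on $V$.** Take $g,P,R_0$ from Lemma 3, and any $R\ge R_0$. By (H2), there are $s_0,K>0$ such that
$$f(x,s)\ge r-g-K\mathbf 1_{\{|x|<L_0\}}\qquad(0\le s\le s_0). \tag{6}$$

Fix $v\in V$ and the corresponding $\phi$. The times at which $B(y+tv,R)$ meets $B(0,L_0)$ lie in an interval $I$ of length $\tau:=2(R+L_0)/\eta$. Choose a nondecreasing $C^1$ function $\omega:\mathbb R\to[0,\tau+1]$ with $\omega'=1$ on $I$. Set
$$\underline u(t,x)=\varepsilon e^{-K\omega(t)}\phi(x-y-tv),\qquad\varepsilon=\min(\sigma,s_0)\,e^{-PR}R^{-4}.$$
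Then $\underline u\le\min(\sigma,s_0)$ and $\underline u(0,\cdot)\le u_0$. Wherever $\underline u>0$, Lemma 3 and (6) give
$$\underline u_t-D\underline u\le\big(r-g-K\omega'(t)\big)\underline u\le\underline u\,f(x,\underline u).$$
By comparison, $u\ge\underline u$. Hence, for all $t\ge0$,
$$u(t,\cdot)\ge\tfrac12\min(\sigma,s_0)\,e^{-2PR-K(\tau+1)}\quad\text{on }B(y+tv,R/2). \tag{7}$$
This bound does not depend on $u$, $y$, $v$ or $t$.

**Step 2: general $V$.** For small $\eta>0$, the compact set
$$V'=\{v':\ \operatorname{dist}(v',V)\le2\eta,\ |v'|\ge\eta\}$$
lies in $W$. Every $v\in V$ is the midpoint of two points $v_1,v_2\in V'$. Indeed, take $v_1=v_2=v$ if $|v|\ge\eta$, and take $v\pm2\eta e$ otherwise, where $e$ is any unit vector.

Let $R_0$ correspond to $V'$, and put $R=2R_0$. Apply (7) with velocity $v_1$ and radius $2R_0$ for time $t/2$. Then apply it with velocity $v_2$ and radius $R_0$ for a further time $t/2$. This gives a uniform positive lower bound for $u(t,\cdot)$ on $B(y+tv,R_0/2)$. ∎

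## 4. Positive solutions approach each other

**Lemma 5.** *Let $0<\delta\le M$. There are $C,\beta>0$ with the following property. Let $\ell>0$ and $x_0\in\mathcal H$, and let $u_1,u_2:[t_0-\ell,t_0]\times\mathcal H\to[0,M]$ be continuous. Suppose that in the cylinder $(t_0-\ell,t_0]\times B(x_0,\ell)$ both functions solve (1) and are at least $\delta$. Then*
$$|u_1(t_0,x_0)-u_2(t_0,x_0)|\le Ce^{-\beta\ell}.$$

*Proof.* Let $L$ be a Lipschitz constant of $sf(x,s)$ for $s\in[0,M]$. Choose $\gamma>0$ with $\partial_sf\le-\gamma$ on $\mathcal H\times[0,M^2/\delta]$. Put $T=\ell/(2(L+C_0))<\ell$, and shift time so that $t_0=T$. For $0\le t\le T$, let
$$\alpha(t)=1+(M/\delta-1)e^{-\gamma\delta t},\qquad\bar u=\alpha u_2.$$
On $[0,T]\times B(x_0,\ell)$,
$$\bar u_t-D\bar u-\bar uf(x,\bar u)=\alpha'u_2+\alpha u_2\big(f(x,u_2)-f(x,\alpha u_2)\big)\ge u_2\big(\alpha'+\gamma\delta(\alpha-1)\big)=0.$$
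Also $\bar u(0,\cdot)\ge M$ on $B(x_0,\ell)$. Wherever $w:=u_1-\bar u$ is positive, both $u_1$ and $\bar u$ lie in $[0,M]$. So Lemma 1 applies to $w$ and gives
$$(u_1-u_2)(T,x_0)\le2Me^{-\ell/2}+M(\alpha(T)-1)\le Ce^{-\beta\ell}.$$
Now exchange $u_1$ and $u_2$. ∎

## 5. Proof of the theorem

### The steady state: part (A)

Let $\inf u_0>0$. Lemma 4, with $V=\{m\}$ and $y=x-tm$, shows that $u(t,x)\ge\delta>0$ for all $t$ and $x$. Apply Lemma 5 with $\ell=t$ to $u$ and its time translate $u(\cdot+s,\cdot)$:
$$\|u(t+s,\cdot)-u(t,\cdot)\|\le Ce^{-\beta t}\qquad(t>0,\ s\ge0).$$
So $u(t,\cdot)$ converges in $X$ to some $u^*\ge\delta$. By continuous dependence, $u^*$ is fixed by the flow, so it is a stationary solution.

Any two stationary solutions in $X$ with positive infimum coincide, by Lemma 5 with $\ell\to\infty$. In particular, $u^*$ does not depend on $u_0$.

Finally, for $|x|>L_0$, both $u^*$ and the constant $u^\infty$ solve (1) in $B(x,|x|-L_0)$. Lemma 5 gives $|u^*(x)-u^\infty|\le Ce^{-\beta(|x|-L_0)}$. This proves (A).

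### Behind and ahead of the front

Say that $u_0$ *occupies* a set $U\subset\mathbb R^N$ if there are $\sigma,\rho,A>0$ such that every point of $U$ is within distance $A$ of some $y\in\mathcal H$ with $u_0\ge\sigma$ on $B(y,\rho)$.

**Proposition 6.** *If $u_0$ occupies $U$ and $V\subset W$ is compact, then $u\to u^*$ on $U+tV$, exponentially fast.*

*Proof.* Choose $\varepsilon>0$ such that $V':=V+\overline{B(0,\varepsilon)}\subset W$. Let $R$ be given by Lemma 4 for $V'$. By (2), used with radius $R+A$, the function $u(1,\cdot)$ has one positive lower bound on all the balls $B(y,R)$ with $y\in U$. Hence, for some $\delta>0$,
$$u(s,\cdot)\ge\delta\quad\text{on }U+(s-1)V'\qquad(s\ge1). \tag{8}$$

Let $b=\max_V|v|$, and fix $\theta\in(0,1)$ with $\theta(1+b)<\varepsilon(1-\theta)$. Let $x=y+tv\in\mathcal H$, with $y\in U$ and $v\in V$. For $(s,x')\in[t-\theta t,t]\times B(x,\theta t)$,
$$|x'-y-(s-1)v|\le\theta t+(\theta t+1)b\le\varepsilon(s-1)$$
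once $t$ is large, independently of $y$ and $v$. By (8), $u\ge\delta$ in this cylinder. Lemma 5, applied to $u$ and $u^*$, gives $|u(t,x)-u^*(x)|\le Ce^{-\beta\theta t}$. ∎

**Lemma 7.** *If $u_0=0$ for large $x\cdot\xi$, then $u\to0$ on $\{x\cdot\xi\ge ct\}$, exponentially fast, for every $c>c_0:=\max(c^*(\xi),0)$.*

*Proof.* Let $\mu$ attain $c^*(\xi)$, and let $M=\max(\|u_0\|,\beta_0)$. Choose $A\ge L_0$ such that $u_0=0$ for $x\cdot\xi\ge A$. The function
$$\bar u(t,x)=Me^{-\mu(x\cdot\xi-A-c_0t)}$$
satisfies $\bar u(0,\cdot)\ge u_0$ and $\bar u_t-D\bar u\ge r\bar u$. For $|x|\ge L_0$ we have $f(x,\bar u)\le r$. For $|x|<L_0$ we have $\bar u\ge M$, so $f(x,\bar u)<0$. Thus $\bar u$ is a supersolution, and $u\le\bar u$. ∎

### Parts (B)–(E)

**(B)** The hypothesis gives $\lambda(p)>0$ for all $p$, that is, $0\in W$. Any $u_0\not\equiv0$ occupies $\{0\}$. Apply Proposition 6 with $V$ a small closed ball about $0$.

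**(C)** In the first statement, $u_0$ occupies $U=\{x\cdot\xi\le0\}$. By Lemma 2 there is $v\in W$ with $v\cdot\xi>c$. Then $U+tv\supset\{x\cdot\xi\le ct\}$, and Proposition 6 applies. The second statement is Lemma 7.

**(D)** In the first statement, $u_0$ occupies the hyperplane $U=\xi^\perp$. This is clear on $\mathbb R^N$.

On $\mathbb Z^N$, let $S=\{j\in\mathbb Z^N:|j\cdot\xi|\le\sqrt N\}$. The numbers $j\cdot\xi$ with $j\in S$ form a bounded set. So there is a finite $F\subset S$ such that each $j\in S$ has some $k\in F$ with $|(j-k)\cdot\xi|\le\rho/2$. The ball $B(j-k,\rho/2)$ then lies in the slab. Every point of $U$ is within $\sqrt N$ of some $j\in S$, and hence within $\sqrt N+\max_F|k|$ of such a point $j-k$. Thus $u_0$ occupies $U$.

By Lemma 2, $W$ contains a segment $V=[v_-,v_+]$ with $v_-\cdot\xi<-c$ and $v_+\cdot\xi>c$. Then $U+tV\supset\{|x\cdot\xi|\le ct\}$, and Proposition 6 applies.

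For the second statement, Lemma 2 gives $\max\{c^*(\xi),c^*(-\xi)\}\ge|m\cdot\xi|\ge0$. So $c>0$, and we apply Lemma 7 to $\xi$ and to $-\xi$.

**(E)** If $0<c<\inf c^*$, then $c|p|<\lambda(p)$ for all $p$, so $V=\overline{B(0,c)}\subset W$. Apply Proposition 6 with $U=\{0\}$.

For the second statement, choose $c'$ with $\sup c^*<c'<c$. As in (D), $c'>0$. Finitely many caps $\{e:e\cdot\xi_i>c'/c\}$ cover the unit sphere. Hence
$$\{|x|\ge ct\}\subset\bigcup_i\{x\cdot\xi_i\ge c't\},$$
and Lemma 7 applies to each $\xi_i$. The theorem is proved. ∎

## 6. The sign conditions are necessary

This section is not used in the proof. It is known that asymmetric dispersal can produce negative speeds [6, 17]. For example, on $\mathbb Z$ take $a_1=4$, $a_{-1}=1$ and $f^0(s)=\frac12-s$. Then $\lambda(\ln2)=-\frac12$, so $c^*(1)<0$.

**If $c^*(\xi)\le0$ for some $\xi$, the conclusion of (B) fails for $f=f^0$.** In this case $u^*\equiv u^\infty$. Choose $\mu>0$ with $\lambda(\mu\xi)\le0$. Then $\frac12u^\infty e^{-\mu x\cdot\xi}$ is a stationary supersolution. Any nonzero $u_0$ below it gives $u(t,0)\le\frac12u^\infty$ for all $t$.

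**If $c^*(\xi)<0$, the word "positive" cannot be removed from (C).** In this case $D$ is a jump operator. Let $n=\nu(\mathbb R^N)$, and let $\chi\ge0$ be smooth and compactly supported, with $\chi(0)=1$. The function
$$f(x,s)=f^0(s)+n\chi(x)(1-s)$$
satisfies (H1) and (H2). Since $Du\ge-nu$, at $x=0$ we have
$$u_t\ge u\big(f^0(u)-nu\big).$$
The right side is positive for small $u>0$. So $u_0(0)>0$ implies $\inf_{t\ge0}u(t,0)>0$. Therefore $u$ does not tend to $0$ on $\{x\cdot\xi\ge ct\}$ for any $c\in(c^*(\xi),0]$.
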